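# The possible exponents of ergodic planar first passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which variance and wandering exponents occur in ergodic first passage percolation on $\mathbb Z^2$ when the limiting shape is a disk, or any other smooth, positively curved set with the lattice symmetries. A pair $(\chi,\xi)\in[0,1)^2$ occurs if and only if $\chi\ge 2\xi-1$ and the pair lies outside the triangle $\xi<\chi<1/2$. Thus one half of the KPZ relation needs neither independence nor concentration beyond the variance, and there is exactly one further constraint.

## 1. Introduction

For independent edge weights, the passage time across distance $n$ should have variance about $n^{2\chi}$, and the geodesic should wander about $n^{\xi}$ from the straight line, with $\chi=2\xi-1$. Brito and Hoffman [7] gave ergodic models in which this relation fails in every direction. Their limiting shape is the $\ell_1$ ball, while the heuristic behind the relation uses curvature. This leaves three questions.

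1. **Curvature.** Does the scaling relation hold for ergodic models with a smooth, curved limiting shape?
2. **The role of independence.** If not, does either of its two inequalities survive?
3. **Other laws.** Does translation invariance impose any further restriction on $\chi$ and $\xi$?

We answer all three.

1. The relation can fail when the limiting shape is a disk. For example, one can have $\chi=\xi=0$, or $\xi=0$ with $\chi$ arbitrarily close to $1$.
2. The inequality $\chi\ge2\xi-1$ follows from ergodicity and uniform curvature.
3. For a smooth shape there is one more law: either $\chi\le\xi$ or $\chi\ge1/2$. Every pair in $[0,1)^2$ obeying both laws occurs.

Earlier examples show how flexible ergodic models are. Häggström and Meester [14] realized every symmetric convex body as a limiting shape. Alexander and Berger [1] produced an octagon with geodesic rays directed only along the axes. Exponents were computed in [7], and more recently by Marivain [16] for a model with weights constant along lattice lines. Neither of these two models has a curved shape.

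For independent weights, versions of $\chi\ge2\xi-1$ are due to Newman and Piza [18] and to Chatterjee [10]. Chatterjee also proved the full relation when the exponents exist in a strong sense; see also [4]. These arguments need only one direction of curvature, but they replace the variance exponent by a possibly larger exponent that controls the tails of the passage time. The recent wandering bounds for isotropic models in [3] also use exponential concentration. We use only the variance. We know of no earlier form of the third result.

## 2. Background on first passage percolation

Give each edge $e$ of $\mathbb Z^2$ a weight $\mathbf t_e>0$. The passage time $T(x,y)$ is the infimum of the total weights of paths from $x$ to $y$, and a path attaining it is a *geodesic*. Points of $\mathbb R^2$ are rounded down to lattice points. We write $|\cdot|$ for the Euclidean norm and $m(x)=\mathbb E\,T(0,x)$.

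Suppose the law of the weights is invariant and ergodic under translations and has finite moments of all orders. Boivin's shape theorem [5] says that $T(0,x)=\mu(x)+o(|x|)$ almost surely, where $\mu(x)=\lim m(nx)/n$. We call the law *admissible* if, in addition, the limiting shape $\mathbf B=\{\mu\le1\}$ is bounded. Geodesics then exist, but need not be unique. Let $D(x,y)$ be the largest distance from the segment $[x,y]$ reached by a geodesic from $x$ to $y$.

**Definition 1.** The *variance exponent* $\chi$ is the infimum of the $a>0$ for which $\operatorname{Var}T(0,x)=O(|x|^{2a})$. With $p_n(b)=\max_{|x|\le n}\mathbb P(D(0,x)>n^b)$, set
$$\xi^-=\inf\{b>0:p_n(b)\to0\},\qquad \xi^+=\inf\{b>0:p_n(b)=O(n^{-A})\text{ for every }A\}.$$
If $\xi^-=\xi^+$, their common value is the *wandering exponent* $\xi$.

The shape is *uniformly curved* if, for some $c>0$, the function $y\mapsto\mu(u+yu^\perp)-cy^2$ is convex on $[-1,1]$ for every unit vector $u$. In that case a supporting functional $p$ of $\mu$ at $u$ satisfies
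$$\mu(v)-p(v)\ge c'|v|\,\angle(v,u)^2\quad\text{for all }v.\tag{1}$$
The shape is *round* if its boundary is $C^\infty$ with positive curvature. Round shapes are uniformly curved.

We will repeatedly use the path crossing inequality (see [2]). If geodesics from $x$ to $y$ and from $x'$ to $y'$ share a vertex, exchanging their final parts gives
$$T(x,y')+T(x',y)\le T(x,y)+T(x',y').\tag{2}$$

The symbol $\lesssim$ hides a constant that may depend on the law and on fixed parameters. The $L^2$ norm of a random variable is written $\|\cdot\|$.

## 3. Statement of results

Our main result is the following classification.

**Theorem 1.** *Let $\mathbf B$ be a round shape with the symmetries of $\mathbb Z^2$, and let $0\le\chi,\xi<1$. There is an admissible measure with limiting shape $\mathbf B$ and exponents $\chi,\xi$ if and only if*
$$\chi\ge2\xi-1\qquad\text{and}\qquad\big(\chi\le\xi\ \text{ or }\ \chi\ge\tfrac12\big).\tag{3}$$

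It follows at once from the next three theorems. The first supplies the examples.

**Theorem 2.** *For $\mathbf B,\chi,\xi$ as in Theorem 1 satisfying (3), there is an admissible measure $\nu_{\chi,\xi}$ with this shape and these exponents. It has unique geodesics and all the symmetries of $\mathbb Z^2$. As $x\to\infty$ in any fixed direction other than an axis or a diagonal,*
$$1+\operatorname{Var}T(0,x)=|x|^{2\chi+o(1)},\qquad 1+D(0,x)=|x|^{\xi+o(1)}\ \text{ in probability}.$$

The other two apply whether or not $\xi^-=\xi^+$.

**Theorem 3.** *If an admissible measure has a uniformly curved limiting shape and $\chi<1$, then $\chi\ge2\xi^--1$.*

**Theorem 4.** *Suppose that, for an admissible measure, $\nabla\mu$ exists and is Lipschitz on the unit circle. If $\chi<1/2$, then $\chi\le\xi^+$.*

**Remark 1.** Smoothness cannot be dropped from Theorem 4. Remark 2 fills the whole triangle $\xi<\chi<1/2$ using a uniformly curved shape with four corners. Our examples do not have finite energy, and we do not claim that paths other than geodesics have distinct passage times.

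### 3.1 Organization of the paper

Section 4 constructs the measures and proves Theorem 2. Section 5 shows that a variance bound makes geodesics behave like graphs of functions above a certain scale. Section 6 uses this to prove Theorem 3. Theorem 4 is proved in Section 7, which needs only Lemma 3 from Sections 4–6.

## 4. Construction of the measures $\nu_{\chi,\xi}$

We define distance by counting separating lines, as in Busemann's treatment of Hilbert's fourth problem [9]. The lines are the digital lines of Christ, Pálvölgyi and Stojaković [11], which are determined by an ordering of the diagonals. We obtain the ordering from circle rotations, an idea used by Burago and Ivanov [8] to approximate the Euclidean metric by a graph. The rotations are interleaved by the 5-adic adding machine of [7].

Scale so that $\mu(1,0)=1$, and put $h(s)=\frac12\frac{d^2}{ds^2}\mu(1-s,s)$. By symmetry and smoothness, $h$ is a positive smooth probability density on $[0,1]$, symmetric about $1/2$. Moreover
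$$\mu(1-s,s)=\tfrac12+\int_0^1|s-c|\,h(c)\,dc,\tag{4}$$
since the two sides have the same second derivative and agree at $s=0,1$.

Let $(u_k)_{k\in\mathbb Z}$ and $(u'_k)_{k\in\mathbb Z}$ be sequences of distinct *labels* in $(0,1)$. For $c\in[0,1]$ define
$$\psi_c(x)=x_2-\sum_{k=0}^{x_1+x_2-1}\mathbf 1_{\{u_k\le c\}},\qquad \psi'_c(x)=x_2-\sum_{k=0}^{x_2-x_1-1}\mathbf 1_{\{u'_k\le c\}},$$
where $\sum_0^{N-1}$ means $-\sum_N^{-1}$ if $N<0$. The edge $xy$ receives the weight
$$\mathbf t_{xy}=\int_0^1\big(|\psi_c(x)-\psi_c(y)|+|\psi'_c(x)-\psi'_c(y)|\big)h(c)\,dc\in(0,2).\tag{5}$$

**Lemma 1.** *Let $x_1,x_2\ge0$ and $N=x_1+x_2$. The unique geodesic from $0$ to $x$ is the up-right path whose step number $k$, $0\le k<N$, is vertical exactly when $u_k$ is among the $x_2$ smallest of $u_0,\dots,u_{N-1}$. Every $\psi_c$ and $\psi'_c$ is monotone along it, and*
$$T(0,x)=\int_0^1|\psi_c(x)|h(c)\,dc+\int_0^1\psi'_c(x)h(c)\,dc.\tag{6}$$

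*Proof.* The weight of a path is the integral of the total variations of $\psi_c$ and $\psi'_c$ along it. Each $\psi'_c$ is nondecreasing along any up-right path. At step $k$, the function $\psi_c$ changes by $\mathbf 1_{\{u_k>c\}}$ if the step is vertical and by $-\mathbf 1_{\{u_k\le c\}}$ otherwise. On the stated path, changes of both signs cannot occur. So it is a geodesic and (6) holds.

Along any other geodesic, $\psi_c$ must be monotone for almost every $c$. Taking $c$ near $0$ and near $1$ shows that the path is up-right. The remaining values of $c$ show that its vertical steps have smaller labels than its horizontal steps. ∎

### 4.1 The labels

Assume for now that $2\xi-1\le\chi\le\xi$. For each $i\ge2$ put $N_i=5^{i^2}$ and $r_i=\lfloor(1-2\xi+\chi)i^2\rfloor+2i$. Call $r_i$ and $r_i+1$ the *special* indices of level $i$.

We choose irrationals $\beta_r\in(0,1)$, $r\ge0$, through their continued fractions. For the two special indices of level $i$, the partial quotients begin respectively with
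$$(1^{p},2,1^{p})\qquad\text{and}\qquad(1^{p-1},2,1^{p+1}),$$
where $1^p$ denotes $p=p_i$ ones. The next quotient is $L_r=\lceil N_i^\xi\rceil$. All other quotients of all the $\beta_r$ lie in $\{1,2\}$. There are uncountably many choices for each $\beta_r$, so we can make $1,\beta_0,\beta_1,\dots$ rationally independent.

Let $R_r$ be the denominator of the convergent given by the displayed block. In terms of Fibonacci numbers, the two denominators are $F_{2p+2}+F_{p+1}^2$ and $F_{2p+2}+F_pF_{p+2}$. By Cassini's identity they differ by one. Choose $p_i\to\infty$ so that $R_r=N_i^{\xi-\chi+o(1)}$. Then
$$n_r:=5^rR_rL_r=N_i^{1+o(1)},\qquad L_r=n_r^{\xi+o(1)},\qquad L_r/R_r=n_r^{\chi+o(1)}.\tag{7}$$

Let $\omega$ be a uniform 5-adic integer, and let $v_0,v_1,\dots$ be uniform on $\mathbb R/\mathbb Z$, all independent. The *class* of $k\in\mathbb Z$ is the 5-adic valuation of $k+\omega$. For $k$ of class $r$ set
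$$u_k=2\langle v_r+k\theta_r\rangle,\qquad\theta_r=5^{-r-1}\beta_r,$$
where $\langle\cdot\rangle$ is the distance to the nearest integer. These labels are uniform and almost surely distinct. Let $(u'_k)$ be an independent copy.

Fix a window of $N\ge2$ consecutive integers. For a function $f$ on $[0,1]$, let $Z(f)$ be the sum of $f(u_k)-\int f$ over the window. Let $Z_r(f)$ be the part coming from class $r$. Given $\omega$, the $Z_r(f)$ are independent and centered. Write $Z(c)$ for $Z(\mathbf 1_{[0,c]})$, and $\hat f(\ell)$ for the Fourier coefficients of $v\mapsto f(2\langle v\rangle)$.

**Lemma 2.**

(i) *Deterministically, $\sup_c|Z(c)|\le N^{\xi+o(1)}$. For special $r$, $|Z_r(c)|\lesssim\log N+L_r\min(1,N/n_r)$.*

(ii) *$\operatorname{Var}Z(f)\le N^{2\chi+o(1)}$, uniformly over Lipschitz $f$ with given bounds on $|f'|$ and on the total variation of $f'$.*

(iii) *If $r$ is special and large, and $C5^r\le N\le n_r$ with $C$ large, then $\operatorname{Var}(Z_r(f)\mid\omega)^{1/2}\gtrsim|\hat f(R_r)|\,N5^{-r}$.*

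*Proof.* The classes with $5^r>N$ together contain at most one index of the window. Every other class consists of four arithmetic progressions with at most $M=N5^{-r}$ terms each. Along each progression, $v_r+k\theta_r$ rotates by $\beta_r$. Let $a_j$ and $q_j$ be the partial quotients and denominators of $\beta_r$.

(i) By the Denjoy–Koksma inequality, $q_j$ consecutive orbit points visit an arc of length $c$ a number of times within $2$ of $cq_j$. Decomposing an orbit greedily into such blocks, as in [15, Ch. 2, §3], bounds the error by $2\sum_{q_j\le M}\min(a_{j+1},M/q_j)$. This is $O(\log N)$, plus $O(L_r\min(1,N/n_r))$ if $r$ is special. Sum over the $O(\log N)$ classes and use (7).

(ii) Parseval's identity gives
$$\operatorname{Var}(Z_r(f)\mid\omega)=\sum_{\ell\ne0}|\hat f(\ell)|^2\Big|\sum_ke^{2\pi i\ell k\theta_r}\Big|^2,\tag{8}$$
where $k$ runs over the indices of class $r$ in the window. Here $|\hat f(\ell)|\lesssim\ell^{-2}$, and the inner sum is $O(\min(M,\langle\ell\beta_r\rangle^{-1}))$.

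Suppose $\ell\ge1$ and $\langle\ell\beta_r\rangle<1/(2\ell)$. Legendre's theorem gives $\ell=dq_j$ for some $d,j$, with $\langle\ell\beta_r\rangle\ge d/((a_{j+1}+2)q_j)$. Hence $\langle\ell\beta_r\rangle\ge1/(4\ell)$, unless $r$ is special, $R_r$ divides $\ell$, and $\langle\ell\beta_r\rangle\ge1/(3R_rL_r)$. So (8) is $O(1)$, plus $O((L_r/R_r)^2\min(1,N/n_r)^2)$ if $r$ is special. Sum over $r$ and use (7).

(iii) Keep only $\ell=R_r$ in (8). Up to $O(1)$ boundary terms and a factor of modulus one, the inner sum equals
$$\sum_{d=1}^4e^{2\pi idR_r\beta_r/5}\sum_{0\le l<M/5}e^{2\pi ilR_r\beta_r}.$$
We have $\langle R_r\beta_r\rangle\le1/(R_rL_r)\le1/M$. So the first factor is close to $-1$ or $4$, and the second has modulus of order $M$. ∎

### 4.2 Proof of Theorem 2

**Case 1: $\chi\le\xi$.** Use the weights (5) with the labels above.

*Invariance and shape.* The law of $(u_k)$ is preserved by shifts, by reversal, and by $u\mapsto1-u$. Together with the exchange of $u$ and $u'$, this gives invariance under all lattice symmetries. It therefore suffices to treat the first quadrant.

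The shift of the labels is an ergodic rotation of a compact group. Its eigenvalues, written additively in $\mathbb R/\mathbb Z$, form the group $\Gamma$ generated by the $5^{-j}$ and the $\theta_r$. This group has no element of order two. A character of the pair of systems that is invariant under $\mathbb Z^2$ has eigenvalues satisfying $\lambda+\lambda'=\lambda-\lambda'=0$, so it is trivial. This proves ergodicity. By (4), (6) and Lemma 2(i), the limiting shape is $\mathbf B$.

*Variance.* Put $N=x_1+x_2$ and $s=x_2/N$, and use the window $[0,N)$. Then $\psi_c(x)=N(s-c)-Z(c)$. This has the sign of $s-c$ unless $|s-c|\le\sup|Z|/N$. The first integral in (6) therefore equals a deterministic term plus
$$-Z(f_s)+O\big(N^{-1}\sup_c|Z(c)|^2\big),\qquad f_s(u)=\int_u^1\operatorname{sgn}(s-c)h(c)\,dc.$$
The error is at most $N^{2\xi-1+o(1)}\le N^{\chi+o(1)}$. The second integral in (6) is independent of the first. Up to a deterministic term and a sign, it is $Z(f_1)$ for the labels $u'$ on a window of length $|x_2-x_1|$. Lemma 2(ii) now gives $\operatorname{Var}T(0,x)\le N^{2\chi+o(1)}$ uniformly in the direction.

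For the lower bound, suppose $\chi>0$ and the direction is not diagonal, so that $|x_2-x_1|\asymp N$. Two integrations by parts give $|\hat f_1(\ell)|\asymp\ell^{-2}$ for large odd $\ell$, because $h(0)=h(1)>0$. Take the first level for which both values of $n_r$ exceed $N$, and its special index with $R_r$ odd. Then $n_r=N^{1+o(1)}$. Lemma 2(iii) bounds the standard deviation below by a multiple of $N5^{-r}R_r^{-2}=N^{\chi+o(1)}$.

*Wandering.* Let $V$ be the set of vertical steps of the geodesic. By Lemma 1, the sets $V$ and $V_s=\{0\le k<N:u_k\le s\}$ are nested. They therefore differ in exactly $|Z(s)|\le N^{\xi+o(1)}$ indices. Also
$$D(0,x)\asymp\max_{l\le N}\big|\#(V\cap[0,l))-sl\big|.\tag{9}$$
Lemma 2(i) gives $D(0,x)\le N^{\xi+o(1)}$ deterministically.

For the lower bound, suppose $\xi>0$ and $s$ stays away from $0$ and $1$. Fix small $\varepsilon,\eta>0$, and consider a window of length $N'=\lfloor N^{1-\varepsilon}\rfloor$. The number of levels with both $n_r$ in $[N',(N')^{1+\eta}]$ tends to infinity. The two denominators of each level differ by one, so one of them has $|\sin\pi R_rs|\ge\frac12\sin\pi s$. The corresponding Fourier coefficient of $\mathbf 1_{[0,s]}$ is $\sin(\pi R_rs)/(\pi R_r)$.

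For this $r$, parts (i) and (iii) of Lemma 2 show that the supremum norm and the conditional standard deviation of $Z_r(s)$ both have order $L_rN'/n_r\ge(N')^{\xi-\eta-o(1)}$. So, given $\omega$, the probability that $Z_r(s)$ lies in any given interval of length $2(N')^{\xi-2\eta}$ is bounded away from one.

The Kolmogorov–Rogozin inequality [19] says that a sum of $j$ independent variables with this property lies in such an interval with probability $O(j^{-1/2})$. Hence $|Z(s)|\ge(N')^{\xi-2\eta}$ on this window with probability tending to one.

Now choose the window uniformly among $\lfloor N/N'\rfloor$ disjoint windows in $[0,N)$. The expected number of its indices at which $V$ and $V_s$ differ is at most $N^{\xi-\varepsilon+o(1)}$. Since $\xi<1$, this is $o((N')^{\xi-2\eta})$ when $\eta$ is small enough. By (9), $D(0,x)\ge N^{\xi-\varepsilon}$ with probability tending to one.

**Case 2: $\chi>\xi$ and $\chi\ge1/2$.** Start from $\nu_{\xi,\xi}$, with passage times $T_0$. Take an independent Poisson process of triples $(c,z,L)\in[0,1]\times\mathbb Z\times\{1,2,4,\dots\}$, with intensity $L^{2\chi-3}h(c)\,dc$ for each $(z,L)$. Each triple adds to every edge the absolute increment across that edge of $\min(\max(\psi_c,z),z+L)$. Do the same independently with $\psi'_c$.

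These truncated functions are monotone along the old geodesics. Those paths therefore remain the unique geodesics. Put $\kappa=\sum_LL^{2\chi-2}<\infty$. Given the labels, the added weight of an edge is Poisson with mean at most $2\kappa$, so all moments are finite.

A translation changes each $\psi_c$ by an integer constant, which preserves the Poisson law. Lattice symmetries permute the functions up to sign and $c\mapsto1-c$. So the measure is invariant and symmetric.

For $0<c<1$, both $|\psi_c(n,0)|$ and $|\psi'_c(n,0)|$ tend to infinity. Given the labels, the expected number of triples affecting both a fixed finite set of edges and its translate by $(n,0)$ thus tends to zero. Invariant events therefore depend only on the labels, and the measure is ergodic.

Given the labels, $T(0,x)$ has mean $(1+\kappa)T_0(0,x)$ and variance $\int(g(|\psi_c(x)|)+g(|\psi'_c(x)|))h(c)\,dc$, where
$$g(d)=\sum_LL^{2\chi-3}\sum_z\big|[z,z+L]\cap[0,d]\big|^2\asymp\sum_LL^{2\chi-2}\,d\min(L,d)=d^{2\chi+o(1)}.$$
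In the first quadrant, $|\psi_c(x)|\le N$ and $\min(x_1,x_2)\le\psi'_c(x)\le N$. Since $\operatorname{Var}T_0(0,x)\le N^{2\xi+o(1)}$, the variance is as claimed. Dividing all weights by $1+\kappa$ restores the shape. ∎

**Remark 2.** Let $0\le\xi<\chi<1$ be arbitrary. Construct two further independent label sequences $w,w'$ with parameters $(\chi,\chi)$, using base $7$ in place of $5$ and new rationally independent rotations. Starting from $\nu_{\xi,\xi}$, add $f_1(w_k)$ to each edge between rows $k$ and $k+1$, and $f_1(w'_k)$ to each edge between columns $k$ and $k+1$.

The old geodesics are monotone in both coordinates, so they do not change. The variance exponent becomes $\chi$, by the estimates for $Z(f_1)$ above. Ergodicity persists because the new eigenvalue group meets $\Gamma$ only in $0$. The limiting norm is $\mu(x)+(|x_1|+|x_2|)/2$, whose unit ball is uniformly curved and has four corners.

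## 5. Structure of finite geodesics

From now on the measure is an arbitrary admissible one. The first lemma is Newman's summation of angles [17].

**Lemma 3.** *Let $z$ be a vertex of a geodesic $\gamma$ from $x$ to $y$, with $2^i\le|z-x|<2^{i+1}$. Suppose that $D(x,v)\le\varepsilon_j2^j$ whenever $j\ge i$, $v\in\gamma$ and $|v-x|\le2^{j+2}$. Then $\angle(z-x,y-x)\le4\sum\varepsilon_j$, summed over the $j\ge i$ for which $\gamma$ reaches distance $2^j$ from $x$.*

*Proof.* Put $z_i=z$. Let $z_{j+1}$ be the first vertex after $z_j$ at distance at least $2^{j+1}$ from $x$. If there is none, take $z_{j+1}=y$ and stop. The point $z_j$ is within $\varepsilon_j|z_j-x|$ of $[x,z_{j+1}]$, so $\angle(z_j-x,z_{j+1}-x)\le4\varepsilon_j$. ∎

For the rest of this section, fix $\chi<a<1$ and $(1+a)/2<b'<1$. The proof of part (i) below follows the idea of Tessera [20].

**Lemma 4.** *There is $\delta>0$ such that:*

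(i) *$|m(x)-\mu(x)|\lesssim1+|x|^{1-\delta}$;*

(ii) *for each $K$, with probability tending to one as $n\to\infty$,*
$$|T(x,y)-\mu(y-x)|\le n^{-\delta}\max(|x-y|,n^{b'})\quad\text{whenever }|x|,|y|\le Kn.$$

*Proof.* We first prove (ii) with $m$ in place of $\mu$. With probability tending to one, all weights within distance $10Kn$ of the origin are at most $n^\delta$. For dyadic $\rho\in[n^{b'},4Kn]$, take a net of the ball with mesh $\rho n^{-3\delta}$. It has $O(n^{2+12\delta}\rho^{-2})$ pairs at distance at most $3\rho$.

By Chebyshev's inequality, each pair has $|T-m|>\rho n^{-2\delta}$ with probability $O(\rho^{2a-2}n^{4\delta})$. The total over all pairs and all $\rho$ is $O(n^{2+16\delta-b'(4-2a)})$. This tends to zero for small $\delta$, because $b'(4-2a)>(1+a)(2-a)\ge2$. Moving to the net costs $O(\rho n^{-2\delta})$, which proves the claim. Applied with a larger $K$, the claim also confines geodesics between points of the ball to a ball of radius $O(n)$.

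To prove (i), let $m(x)\le R$ and take $n=R$. On the event just constructed, cut a geodesic from $0$ to $x$ halfway through its passage time. This writes $x$ as a sum of two lattice points at which $m\le R/2+CR^{1-\delta}$. So the convex hulls $\mathcal C_R$ of $\{x\in\mathbb Z^2:m(x)\le R\}$ satisfy
$$\mathcal C_R\subset2\,\mathcal C_{R/2+CR^{1-\delta}}.$$
Define $R_0=R$ and $R_{j+1}/2+CR_{j+1}^{1-\delta}=R_j$. Then $2^{-j}\mathcal C_{R_j}\subset\mathcal C_R$ and $\lim2^{-j}R_j\ge R-C'R^{1-\delta}$. Since $\mathcal C_{R_j}/R_j\to\mathbf B$, we get $(R-C'R^{1-\delta})\mathbf B\subset\mathcal C_R$.

By Carathéodory's theorem, any $x$ is a nonnegative combination of three lattice points with $m\le R$, with coefficients summing to $\mu(x)/(R-C'R^{1-\delta})$. Rounding the coefficients and using subadditivity gives
$$m(x)\le\mu(x)(1+CR^{-\delta})+CR.$$
Take $R=|x|^{1/2}$ and recall that $m\ge\mu$ on $\mathbb Z^2$. After decreasing $\delta$, this proves (i), and hence (ii). ∎

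**Lemma 5.** *Suppose the shape is uniformly curved. With probability tending to one, the following holds for every geodesic from $x$ to $y$ with $|x|,|y|\le10n$. If it visits $z$ before $z'$, and $|z-z'|\ge n^{b'}$, then $\angle(z'-z,y-x)\le1/100$.*

*Proof.* Work on the event of Lemma 4(ii), with $K$ large. Let $v,v'$ be vertices of such a geodesic, and put $\rho=\max(|v-v'|,n^{b'})$. Any $w$ on a geodesic from $v$ to $v'$ satisfies $|w-v|\lesssim\rho$, and consequently
$$\mu(w-v)+\mu(v'-w)-\mu(v'-v)\lesssim n^{-\delta}\rho.$$
Apply (1) to $w-v$ and $v'-w$, with the supporting functional in the direction of $v'-v$. This gives $D(v,v')\lesssim n^{-\delta/2}\rho$.

In particular $|y-z|\ge n^{b'}/2$. Lemma 3, applied forwards from $z$, gives $\angle(z'-z,y-z)\lesssim n^{-\delta/2}\log n$. Applied backwards from $y$, it gives the same bound for $\angle(y-z,y-x)$. ∎

We will use Lemma 5 as follows. Choose any orthonormal coordinates, called abscissa and height, and put $r=n^{b'}$. Call a geodesic as in the lemma *flat* if its direction is within $\pi/4$ of the first axis. On the event of the lemma, its abscissa never drops by more than $2r$. Two of its points whose abscissae differ by at most $4$ are within distance $2r$.

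**Corollary 1.** *On this event, consider two pieces of flat geodesics running from abscissa $t_1$ to abscissa $t_2\ge t_1+10r$. If the first starts at least $10r$ above the second and ends at least $10r$ below it, the pieces share a vertex. The same holds if one piece consists of two flat geodesics joined at abscissa $(t_1+t_2)/2$.*

*Proof.* Allowing for rounding, each piece contains a crossing of the strip between abscissae $t_1+2$ and $t_2-2$ that stays in the strip. The two crossings start and end in opposite orders, so they intersect. ∎

## 6. The inequality $\chi\ge2\xi-1$

The usual proof takes a union bound over the points that a geodesic might visit. A variance bound is too weak for that. Instead we use crossing to compare increments of $m$ at different scales, and then to test the position of a geodesic with just four passage times.

Assume uniform curvature, keep $a,b'$ as above, and fix $b\in(b',1)$. In any orthonormal coordinates, let $\varphi(y)=\mu(1,y)$, with right derivative $\varphi'$. Put
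$$\sigma(t,v,\Delta)=\frac{m(t,v+\Delta)-m(t,v)}{\Delta}.$$
The constants below do not depend on the coordinates.

**Lemma 6.** *If $t$ is large, $t^b\le\Delta\le t/100$ and $|v|\le t/10$, then*
$$\varphi'\Big(\frac{v-\Delta}t\Big)-\frac{Ct^a}\Delta\le\sigma(t,v,\Delta)\le\varphi'\Big(\frac{v+2\Delta}t\Big)+\frac{Ct^a}\Delta.$$

*Proof.* We claim that, for $|v|\le t/4$ and $20t^{b'}\le\Delta,\Delta'\le t/4$,
$$\sigma(t,v,\Delta)\le\sigma(t,v+\Delta',\Delta)+Ct^a/\Delta,\tag{10}$$
$$\sigma(2t,2v,\Delta)\le\sigma(t,v,\Delta)+Ct^a/\Delta.\tag{11}$$
Only a bounded number of passage times will be involved. With positive probability, each is within $Ct^a$ of its mean and the event of Lemma 5 holds with $n=t$. Fix such a configuration.

By Corollary 1, a geodesic from $0$ to $(t,v)$ meets a geodesic from $(0,-\Delta')$ to $(t,v+\Delta)$. Then (2) gives (10).

For (11), put $z=(t,v)$, $y=2z$, $x'=(0,-\Delta)$ and $y'=y+(0,\Delta)$. By Corollary 1, a geodesic from $0$ to $y$ meets the concatenation of geodesics from $x'$ to $z$ and from $z$ to $y'$. According to which half it meets, (2) gives
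$$T(x',y)-T(0,y)\le T(x',z)-T(0,z)$$
or
$$T(0,y')-T(0,y)\le T(z,y')-T(z,y).$$
Replacing passage times by their means in either inequality gives (11).

Now let $K$ be a power of two so large that $J=K/2$ exceeds $K^{\max(b,1-\delta)}$. Apply (11) $\log_2K$ times, and then (10). For $1\le i\le J$ this gives
$$\sigma(t,v,\Delta)\ge\sigma(Kt,Kv-i\Delta,\Delta)-Ct^a/\Delta.$$
Averaging over $i$ yields
$$\sigma(t,v,\Delta)\ge\sigma(Kt,Kv-J\Delta,J\Delta)-Ct^a/\Delta.$$

Iterate this inequality. The resulting triples have
$$t_k=K^kt,\qquad\Delta_k=J^k\Delta,\qquad v_k/t_k=v/t-(1-2^{-k})\Delta/t,$$
so (10) and (11) remain applicable. The errors sum to $O(t^a/\Delta)$, because $J>K^a$.

Since $t_k^{1-\delta}=o(\Delta_k)$, Lemma 4(i) shows that $\sigma(t_k,v_k,\Delta_k)$ is within $o(1)$ of a difference quotient of $\varphi$ on an interval to the right of $(v-\Delta)/t$. Convexity gives the lower bound. Reversing the height coordinate gives the upper bound. ∎

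### 6.1 Proof of Theorem 3

Let $|x|=n$, and choose coordinates in which $x=(n,0)$. Put $\Delta=n^b$ and $H_j=(7j+1)\Delta$. The *lines of generation $j$* are the vertical lines with abscissae $in2^{-j}$, $0\le i\le2^j$.

Suppose $t=n2^{-j-1}\ge100\Delta$, and consider consecutive lines of generation $j$, at $t_1$ and $t_1+2t$. Define
$$p=(t_1,H_j+\Delta),\quad q=p+(2t,0),\quad q'=q+(0,\Delta),\quad w=p+(t,4\Delta),$$
$$X=[T(p,q')-T(p,q)]-[T(w,q')-T(w,q)].$$
By Lemma 6 and uniform curvature,
$$\mathbb EX\ge\Delta\big[\varphi'(-\Delta/(2t))-\varphi'(-2\Delta/t)\big]-Ct^a\gtrsim\Delta^2/t,$$
where the last step uses $2b>1+a$. Thus $\mathbb P(X\le0)\lesssim t^{2+2a}\Delta^{-4}$. There are $n/(2t)$ intervals in generation $j$. The sum of these probabilities over all intervals and generations is $O(n^{2+2a-4b})=o(1)$.

Assume that every such $X$ is positive and that the event of Lemma 5 holds. Let $\gamma$ be any geodesic from $0$ to $x$. We show by induction that its height on the lines of generation $j$ is at most $H_j$. For $j=0$ this follows from Lemma 5.

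Suppose the claim holds for $j$, but $\gamma$ has a point $z$ of abscissa $t_1+t$ and height above $H_{j+1}=H_j+7\Delta$. We first find a geodesic from $p$ to $q$ with a point of height at least $H_j+6\Delta$ at this abscissa. Take any geodesic $\pi$ from $p$ to $q$. If it has no such point, Corollary 1 shows that it meets $\gamma$ before $z$ and again after $z$, in that order. Replacing the part of $\pi$ between these meetings by the part of $\gamma$ gives the required geodesic.

This geodesic passes at least $\Delta$ above $w$ and ends $\Delta$ below $q'$. By Corollary 1 it meets a geodesic from $w$ to $q'$. Then (2) gives $X\le0$, a contradiction.

The induction continues until the lines are at most $200\Delta$ apart. Lemma 5 then bounds the height of all of $\gamma$ by $C\Delta\log n$, and keeps its abscissa within $\Delta$ of $[0,n]$. The same argument bounds the height from below. So $D(0,x)\le C|x|^b\log|x|$ with probability tending to one, uniformly in the direction. Since $b$ can be taken arbitrarily close to $(1+\chi)/2$, we obtain $\xi^-\le(1+\chi)/2$. ∎

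## 7. The forbidden triangle

The guiding example is a metric that counts separating straight lines. Lines in different directions are uncorrelated, as in Davidson's theory of line processes [13]. Lines in the same direction contribute with the same sign, so their fluctuations cannot cancel. Unless it vanishes, the variance then grows at least linearly.

For a general metric, differences of Busemann functions play the role of the line counts. Crossing supplies their sign. Their approximate orthogonality comes from an estimate in the spirit of velocity averaging [6].

Theorem 4 is trivial if $\xi^+\ge1/2$, so fix $\xi^+<b_0<b<1/2$. Write $e_s=(\cos s,\sin s)$ and $e_s^\perp=e_{s+\pi/2}$. Fix an angle $\theta$, and let $\Theta$ be the set of angles differing from $\theta$ by a dyadic rational multiple of $\pi$. All arcs have endpoints in $\Theta$. No constant will depend on $\theta$.

In this section we round $x$ to $\lfloor x+U\rfloor$, with $U$ independent and uniform on $[0,1)^2$. This makes $T$ stationary under $\mathbb R^2$ without changing it on $\mathbb Z^2$. We construct Busemann functions by averaging, following Damron and Hanson [12].

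**Lemma 7.** *There are random functions $B_s(x,y)$, $s\in\Theta$, jointly stationary with $T$, such that $B_s(x,z)=B_s(x,y)+B_s(y,z)$, $|B_s|\le T$, and the following hold.*

(i) *$\|B_s(0,te_s)-T(0,te_s)\|\lesssim t^b$ for $t\ge1$.*

(ii) *$B_s(0,tx)/t\to\nabla\mu(e_s)\cdot x$ in $L^2$ as $t\to\infty$.*

(iii) *For an arc $I=[s,s']$ put $G_I=B_{s'}-B_s$. There is $C_0$ such that, if $|I|\le\pi/4$ and*
$$(y-x)\cdot e_\tau^\perp\ge C_0|y-x|^{b_0}\quad\text{for all }\tau\in I,$$
*then the negative part of $G_I(x,y)$ has norm $O(|y-x|^{-A})$ for every $A$, uniformly in $I$.*

*Proof.* Let $V_n$ be an independent uniform lattice point of $[-\sqrt n,\sqrt n]^2$. For lattice points $x,y$, put
$$z_s=\lfloor ne_s\rfloor+V_n,\qquad B^n_s(x,y)=T(x,z_s)-T(y,z_s).$$
The joint laws of $(T,B^n)$ are tight, and any subsequential limit is stationary. Take one, and extend it to $\mathbb R^2$ by rounding.

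Let $\ell$ be large. By the definition of $\xi^+$ and a union bound, outside an event of probability $O(\ell^{-A})$ we have $D(x,v)\le2^{(j+2)b_0}$ whenever $2^{j+1}\ge\ell^{b_0}$ and $|v-x|\le2^{j+2}$. By Lemma 3, every point $w$ of a geodesic from $x$ to $z_s$ is then within
$$C\max(\ell,|w-x|)^{b_0}\tag{12}$$
of the half-line from $x$ through $z_s$.

(i) Take $\ell=t$ and $n$ large. The geodesic from $0$ to $z_s$ has a vertex $w$ within $Ct^{b_0}$ of $y=te_s$. The triangle inequality gives $0\le T(0,y)-B^n_s(0,y)\le2T(w,y)$. Except with probability $O(t^{-A})$, all weights within $t$ of $y$ are at most $t^{b-b_0}$. Hölder's inequality handles the exceptional events, and the bound passes to the limit.

(ii) By the mean ergodic theorem the limit is $P\cdot x$ for a random vector $P$. We have $P\cdot x\le\mu(x)$ for all $x$, with equality at $x=e_s$ by (i). Differentiability forces $P=\nabla\mu(e_s)$.

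(iii) Take $\ell=|y-x|$, with the bisector of $I$ as the first axis. Consider geodesics from $x$ to $z_{s'}$ and from $y$ to $z_s$. On the vertical line through the rightmost of $x,y$, the first lies below the second, by (12), if $C_0$ is large. At abscissa $n/2$ their order is reversed once $n$ is large. They therefore meet, and (2) gives $B^n_{s'}(x,y)\ge B^n_s(x,y)$. Passing to the limit, $\mathbb P(G_I(x,y)<0)=O(\ell^{-A})$. Hölder's inequality completes the proof. ∎

Two consequences will be used below. By (ii) and the Lipschitz hypothesis, $|\mathbb EG_I(0,x)|\lesssim|I||x|$. By (i) for $s$ and $s+\pi$, a half circle $H=[s,s+\pi]$ satisfies
$$\|G_H(0,te_s)+2T(0,te_s)\|\lesssim t^b.\tag{13}$$

Any linear combination $G$ of the $B_s$ defines a mean square continuous field with stationary increments. Its spectral representation [21] provides a measure $S_G$ on $\mathbb R^2\setminus\{0\}$ with
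$$\operatorname{Var}G(0,x)=\int|e^{ik\cdot x}-1|^2\,dS_G(k).\tag{14}$$
In general there is also a term from a random linear drift, but it vanishes by (ii). For $F\subset\mathbb R^2$ put
$$[G]_{\lambda,F}^2=\int_{F\cap\{|k|\le1/\lambda\}}\lambda^2|k|^2\,dS_G(k),\qquad q_I(\lambda)=\sup_{|x|\le\lambda}\|G_I(0,x)\|.$$
We omit $F$ when $F=\mathbb R^2$. The spectral representation is linear in $G$, so $[\,\cdot\,]_{\lambda,F}$ is a seminorm.

From now on $\lambda$ is large. An error is *negligible* if its norm is $O(\lambda^{-A})$ for every $A$. A sum of polynomially many uniformly negligible errors is negligible. We suppress such errors from inequalities.

**Lemma 8.** *Let $|I|\le\pi/4$, and let $C$ be fixed.*

(i) *$[G_I]_\lambda\lesssim q_I(\lambda)\lesssim\lambda|I|+[G_I]_\lambda$.*

(ii) *If $I$ is partitioned into at most $\lambda^C$ arcs $J$, then $\sum_Jq_J(\lambda)^2\lesssim q_I(\lambda)^2$.*

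(iii) *$q_I(\Lambda)\lesssim(\Lambda/\lambda)q_I(\lambda)$ for all $\Lambda\ge\lambda$. If also $\Lambda\le\lambda^C$, then $q_I(\lambda)^2\lesssim(\lambda/\Lambda)q_I(\Lambda)^2$.*

*Proof.* The first inequality of (i) follows from (14), with $x$ equal to $\lambda$ times each coordinate vector. The first inequality of (iii) follows from additivity and stationarity, with no error term.

Let $\mathbf n=e_\tau^\perp$, where $\tau$ is the midpoint of $I$. For $J\subset I$ put $M_J=G_J(-4\lambda\mathbf n,4\lambda\mathbf n)$. By Lemma 7(iii), $0\le G_J(-4\lambda\mathbf n,x)\le M_J$ for $|x|\le\lambda$. Hence
$$q_J(\lambda)\le\|M_J\|\le8q_J(\lambda).$$
The square of a sum of nonnegative terms is at least the sum of their squares. Applying this to $M_I=\sum_JM_J$ gives (ii). Applying it to $\lfloor\Lambda/\lambda\rfloor$ consecutive translates of $M_I$ along $\mathbf n$ gives the rest of (iii).

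Finally, let $Y(x)=G_I(x-8\lambda\mathbf n,x+8\lambda\mathbf n)$. Lemma 7(iii) gives $Y(x)\ge0$ for all $x$, and $Y(x)\ge M_I$ for $|x|\le\lambda$. Take a Schwartz function $\phi\ge0$ that is at least $1$ on the unit disk and has Fourier transform supported in the unit disk. Then $M_I\lesssim\int Y(\lambda x)\phi(x)\,dx$. This integral has mean $O(\lambda|I|)$ and standard deviation $O([G_I]_\lambda)$, which proves (i). ∎

The next lemma says that the frequencies of $G_I$ are mostly perpendicular to directions in $I$. Write $\varepsilon(\beta)=\lambda^{b-1}\beta^{-b}$.

**Lemma 9.** *Let $|I|=\beta\in[\lambda^{-1/b},\pi/4]$ and $F=\{k:|k\cdot e_\tau|\ge\beta|k|/2\text{ for all }\tau\in I\}$. Then*
$$[G_I]_{\lambda,F}\lesssim\varepsilon(\beta)\,q_I(\lambda).$$

*Proof.* Fix $\Lambda\in\{\lambda,2\lambda,4\lambda,\dots\}$ and put $F_\Lambda=F\cap\{1/(2\Lambda)<|k|\le1/\Lambda\}$. Errors suppressed at this scale will be $O(\Lambda^{-A})$, so they can be summed over $\Lambda$.

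Let $\zeta$ be the difference of the uniform densities on the disks of radii $1$ and $1/2$. It has integral zero, and $|\hat\zeta|$ is bounded below on $1/2\le|k|\le1$. For an arc $J$, define the stationary field
$$g_J(x)=\int G_J(0,x+\Lambda y)\zeta(y)\,dy.$$
Let $\Pi$ be the spectral projection of the translation group onto $F_\Lambda$. Then $S_{G_I}(F_\Lambda)^{1/2}\lesssim\|\Pi g_I(0)\|$.

Put $N=\Lambda^{b/b_0}/\beta$ and $W=10C_0N^{b_0}\lesssim(\Lambda/\beta)^b$. Note that $N$ is polynomial in $\Lambda$. Partition $I$ into $O(N)$ arcs $J$ of length at most $1/N$, and choose a unit vector $e_J$ with direction in each. Let $\mathbf n$ be as in the preceding proof.

For $|t|\le N$, Lemma 7(iii) for $J$ applies to the increments from $y-W\mathbf n$ to each of $y$ and $y+te_J$. It also applies from each of these two points to $y+W\mathbf n$. Consequently
$$|G_J(y,y+te_J)|\le G_J(y-W\mathbf n,y+W\mathbf n).$$
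Sum over $J$, and integrate over the square $\square$ of side $2\Lambda$ centered at $0$ with a side parallel to $\mathbf n$. This gives
$$\sum_J|g_J(te_J)-g_J(0)|\lesssim\Lambda^{-2}\int_\square G_I(y-W\mathbf n,y+W\mathbf n)\,dy.$$
Along each line parallel to $\mathbf n$, the integral telescopes to an integral, over an interval of length $2W$, of increments of $G_I$ across distance $2\Lambda$. The right side therefore has norm $O((W/\Lambda)q_I(\Lambda))$.

Let $\kappa$ be a smooth probability density supported in $[-1,1]$, and put $\bar g_J=\int g_J(Nte_J)\kappa(t)\,dt$. We have shown that
$$\Big\|g_I(0)-\sum_J\bar g_J\Big\|\lesssim(W/\Lambda)q_I(\Lambda).$$
On $F_\Lambda$ we have $N|k\cdot e_J|\ge\Lambda^{b/b_0-1}/4$. The multiplier $\hat\kappa(Nk\cdot e_J)$ is thus $O(\Lambda^{-A})$ there, so $\sum_J\Pi\bar g_J$ is negligible. Using Lemma 8(iii),
$$[G_I]_{\lambda,F}\lesssim\sum_\Lambda\frac\lambda\Lambda\,\Lambda^{b-1}\beta^{-b}q_I(\Lambda)\lesssim\sum_\Lambda\Lambda^{b-1}\beta^{-b}q_I(\lambda)\lesssim\varepsilon(\beta)q_I(\lambda).\qquad∎$$

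For $\beta=2^{-j}\pi\le\pi/4$, let $\mathcal D_\beta$ be the partition of the circle into arcs of length $\beta$ starting at $\theta$. Put
$$Q(\lambda,\beta)=\sum_{I\in\mathcal D_\beta}q_I(\lambda)^2.$$
We now compare $Q$ with the variance in both directions.

**Lemma 10.** *There is $\varepsilon_0>0$ such that the following hold whenever $\alpha=2^{-j}\pi$ satisfies $\lambda^{-1/b}\le\alpha\le\varepsilon_0$ and $\varepsilon(\alpha)\le\varepsilon_0$.*

(i) *For $H=[\theta,\theta+\pi]$, we have $[G_H]_\lambda^2\lesssim Q(\lambda,\alpha)+\lambda^{2b}$.*

(ii) *If $a\ge b$ and $\operatorname{Var}T(0,x)\lesssim|x|^{2a}$ on $\mathbb Z^2$, then $Q(\lambda,\alpha)\lesssim\lambda^2\alpha+\lambda^{2a}$.*

*Proof.* We drop $\lambda$ from the notation. For $\omega\in\mathcal D_\alpha$, let $[G]_\omega$ be the seminorm on the frequencies perpendicular to some direction of $\omega$. Taking arcs half open, we have $\sum_\omega[G]_\omega^2=2[G]^2$. Let $\omega^*$ be the union of $\omega$ and its two neighbors.

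Call $I\in\mathcal D_\beta$ *far* from $\omega$ if its distance from $\omega\cup(\omega+\pi)$ is at least $\beta$. Set
$$E_\omega=\sum_{\beta\ge\alpha}\Big(\sum_{I\in\mathcal D_\beta\text{ far from }\omega}[G_I]_\omega^2\Big)^{1/2},\qquad E^2=\sum_\omega E_\omega^2.$$
Minkowski's inequality and Lemma 9 give
$$E\lesssim\sum_{\beta\ge\alpha}\varepsilon(\beta)Q(\beta)^{1/2}.\tag{15}$$

For $I\in\mathcal D_\beta$ with $\beta\ge\alpha$, partition $I\setminus(\omega^*\cup(\omega^*+\pi))$ into the maximal far dyadic arcs contained in it. Such an arc of length $\beta'<\beta$ lies within $O(\beta')$ of $\omega$ or $\omega+\pi$. So there are boundedly many of each length, and their total contribution to $[G_I]_\omega$ is $O(E_\omega)$.

All but boundedly many arcs of $\mathcal D_\beta$ are themselves far from $\omega$. Hence
$$\sum_{I\in\mathcal D_\beta}[G_I]_\omega^2\lesssim E_\omega^2+\sum_{J\in\mathcal D_\alpha}[G_J]_\omega^2.$$
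Summing over $\omega$ and using Lemma 8(i) gives
$$\sum_{I\in\mathcal D_\beta}[G_I]^2\lesssim E^2+Q(\alpha),\qquad Q(\beta)\lesssim\lambda^2\beta+E^2+Q(\alpha).\tag{16}$$

Insert this in (15). Since $b<1/2$, we have $\sum_\beta\varepsilon(\beta)\lambda\sqrt\beta\lesssim\lambda^b$. Also $\sum_{\beta\ge\alpha}\varepsilon(\beta)\lesssim\varepsilon(\alpha)$. For small $\varepsilon_0$ we can absorb the term containing $E$, obtaining
$$E^2\lesssim\lambda^{2b}+\varepsilon(\alpha)^2Q(\alpha).\tag{17}$$
Part (i) follows from (17) and the first inequality of (16) with $\beta=\pi/4$.

For (ii), choose for each $\omega$ a half circle $H=[s,s+\pi]$, with $s\in\theta+\frac\pi2\mathbb Z$, such that $\omega\subset[s+\pi/4,s+3\pi/4]$. The decomposition above gives $[G_{\omega^*}]_\omega\le[G_H]_\omega+CE_\omega$. On the frequencies belonging to $\omega$ we have $|k\cdot e_s|\ge|k|/\sqrt2$.

By (14) and (13), the sum of $[G_H]_\omega^2$ over the $\omega$ assigned to one $H$ is therefore at most $C\operatorname{Var}G_H(0,\lambda e_s)\lesssim\lambda^{2a}$. There are four choices of $H$, so
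$$\sum_\omega[G_{\omega^*}]_\omega^2\lesssim\lambda^{2a}+E^2.\tag{18}$$

Let $K$ be a large power of two, with $K\varepsilon_0\le\pi/4$. Group $\mathcal D_\alpha$ into blocks of $K$ consecutive arcs. Call $J\in\mathcal D_\alpha$ *marginal* if it is within $2\alpha$ of an endpoint of a block. Averaging over the $K$ possible groupings, we find one for which
$$\sum_{J\text{ marginal}}q_J^2\lesssim Q(\alpha)/K.$$

Fix $\omega$. Each block consists of at most $K$ far arcs of $\mathcal D_\alpha$, together with its intersections with $\omega^*$ and $\omega^*+\pi$. Each of these two sets either lies in a single block or consists of three marginal arcs. By the Cauchy–Schwarz inequality,
$$\sum_{\text{blocks }I}[G_I]_\omega^2\lesssim KE_\omega^2+[G_{\omega^*}]_\omega^2+[G_{\omega^*+\pi}]_\omega^2+\sum_{J\text{ marginal}}[G_J]_\omega^2.$$
Sum over $\omega$, noting that $[\,\cdot\,]_\omega=[\,\cdot\,]_{\omega+\pi}$. Parts (ii) and (i) of Lemma 8, followed by (17) and (18), give
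$$Q(\alpha)\lesssim K\lambda^2\alpha+\sum_{\text{blocks }I}[G_I]^2\lesssim K\lambda^2\alpha+K\lambda^{2a}+\big(K\varepsilon(\alpha)^2+K^{-1}\big)Q(\alpha).$$
The constants here do not depend on $K$. Choose $K$ large and then $\varepsilon_0$ small, and absorb the last term. ∎

### 7.1 Proof of Theorem 4

Since $\chi<1/2$, there is $a\in[b,1/2)$ with $\operatorname{Var}T(0,x)\lesssim|x|^{2a}$ on $\mathbb Z^2$. We show that this bound improves itself. Put
$$\eta=\frac{(1-b)(1-2b)}b>0,\qquad a'=\max\Big\{b,\ \tfrac12-(1+\eta)\big(\tfrac12-a\big)\Big\}.$$

For large $\lambda$, choose $\alpha\asymp\lambda^{1-1/b}$ satisfying the hypotheses of Lemma 10. The same $\alpha$ satisfies them at the larger scale $\Lambda=\lambda^{1+\eta}$. Apply Lemma 10(i) at scale $\lambda$, then Lemma 8(iii), and then Lemma 10(ii) at scale $\Lambda$. For $H=[\theta,\theta+\pi]$ this gives
$$[G_H]_\lambda^2\lesssim\lambda^{2b}+\frac\lambda\Lambda Q(\Lambda,\alpha)\lesssim\lambda^{2b}+\lambda\Lambda\alpha+\lambda\Lambda^{2a-1}\lesssim\lambda^{2a'}.$$
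In the last step we used $\lambda\Lambda\alpha\asymp\lambda^{3+\eta-1/b}=\lambda^{2b}$.

Given a large $x\in\mathbb Z^2$, let $\theta$ be its direction, and split (14) into dyadic annuli. Frequencies above any fixed constant have total mass $O(1)$, as one sees by averaging (14) over a fixed disk. Using (13), with $\lambda_0$ a large constant,
$$\operatorname{Var}T(0,x)\lesssim|x|^{2b}+\sum_{\substack{\lambda_0\le\lambda\le2|x|\\ \lambda\text{ dyadic}}}[G_H]_\lambda^2\lesssim|x|^{2a'}.$$

The constants are independent of $\theta$, so we may replace $a$ by $a'$ and repeat. Each repetition multiplies $1/2-a$ by $1+\eta$ until $a$ reaches $b$, which takes finitely many steps. Thus $\chi\le b$. Letting $b$ decrease to $\xi^+$ proves the theorem. ∎
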